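\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Borel and measure-theoretic isomorphism]{Borel and measure-theoretic isomorphism for rank-1 systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Hill proved that a topological isomorphism between non-degenerate rank-1 systems is given, up to a power of the shift, by a replacement scheme. We remove continuity from this theorem: every Borel isomorphism between two such systems has this form on a comeager set. Hence Borel isomorphism and topological isomorphism are the same relation on rank-1 systems, and Borel isomorphism is bi-reducible with $E_0$. We also show that, among systems with bounded cutting parameter, all measure-theoretic isomorphisms have this form almost everywhere exactly when the systems are not rigid. Here the spacers are arbitrary and the measure may be infinite. Examples show that the first theorem fails when two words are allowed at each stage, and that the second fails for unbounded cutting parameter.
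\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Three isomorphism problems}

A non-degenerate rank-1 system $(X,\sigma)$ is an infinite subshift of $\{0,1\}^\Z$ whose words arise by repeatedly concatenating copies of a single word, with 1s in between. It is coded by an infinite word $V$. Such a system has a topology, a Borel structure and a canonical $\sigma$-finite invariant measure, and each of these gives an isomorphism problem. We ask when the three problems have the same answer.

\subsubsection{The topological problem}

This problem was solved by Gao and Hill \cite{GH}. A \emph{replacement scheme} for rank-1 words $V$ and $W$ is a pair $(v,w)$ of finite words, each beginning and ending with 0, such that
\[
V=v1^{a_1}v1^{a_2}\cdots,\qquad W=w1^{b_1}w1^{b_2}\cdots,
\]
and the displayed copies of $v$ and of $w$ begin at the same positions. Substituting $w$ for $v$ then defines a topological isomorphism between the associated systems. Isomorphisms of this kind are called \emph{stable}.

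\begin{theorem}[Gao--Hill]\label{thmGH}
Let $\psi$ be a topological isomorphism between non-degenerate rank-1 systems. Then $\psi\circ\sigma^i$ is stable for some $i\in\Z$, and if the two systems are equal, then $\psi$ is a power of $\sigma$. On the Polish space $\mathcal R$ of non-degenerate rank-1 words, topological isomorphism is $F_\sigma$ and is Borel bi-reducible with $E_0$.
\end{theorem}

This has since been extended in several ways. Danilenko \cite{Dan} gave a criterion for topological isomorphism of rank-1 actions of countable groups. Gao and Ziegler \cite{GZ} proved that an infinite subshift which is a topological factor of a rank-1 system is isomorphic to that system. Li and Peng \cite{LP} proved that topological isomorphism is hyperfinite on the minimal subshifts of finite rank. All of these results concern continuous maps.

\subsubsection{The Borel problem}

A \emph{Borel isomorphism} between two systems is a Borel bijection that commutes with the dynamics. It need not be continuous anywhere, and it need not preserve meager sets. In general the resulting relation is very complicated: Clemens \cite{Cle} showed that isomorphism of Borel automorphisms is $\mathbf\Sigma^1_2$-complete. We know of no earlier classification of rank-1 systems up to Borel isomorphism.

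\subsubsection{The measure-theoretic problem}

This problem was the motivation for \cite{GH}. Foreman, Rudolph and Weiss \cite{FRW} showed that isomorphism of probability-preserving rank-1 transformations is Borel, and Danilenko and Vieprik \cite{DV} gave a general criterion in terms of the cutting and stacking parameters.

Answers as simple as a replacement scheme have been obtained under additional hypotheses. Gao and Hill \cite{GH2} and Danilenko \cite[Theorem J]{Dan} treated pairs of non-rigid constructions with bounded cuts and bounded spacers, assuming that the two constructions are commensurate, so that their towers eventually have the same heights. Hill \cite{Hill} and Gaebler, Kastner, Silva, Xu and Zhou \cite{GKSXZ} treated isomorphism with the inverse, the latter for a class that includes some transformations preserving an infinite measure.

\subsection{Main results}

Let $T$ be a homeomorphism of a compact metric space $X$, and let $(Y,\sigma)$ be a non-degenerate rank-1 system. A \emph{Baire homomorphism} from $X$ to $Y$ is a Baire measurable map $\phi:X\to Y$ such that $\phi\circ T=\sigma\circ\phi$ on a comeager set, and $\phi(x)$ contains a 0 for a non-meager set of $x$. The last condition only excludes maps that are generically equal to the constant word $\cdots111\cdots$.

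Our first theorem applies to all non-degenerate rank-1 systems, minimal or not.

\begin{theorem}\label{thmBorel}
Let $(X,\sigma)$ and $(Y,\sigma)$ be non-degenerate rank-1 systems, and let $\phi:X\to Y$ be a Borel isomorphism. Then for some $i\in\Z$, the map $\phi\circ\sigma^i$ agrees with a stable isomorphism on a comeager set. The same holds for every Baire homomorphism $\phi:X\to Y$, provided that there is some Baire homomorphism from $Y$ to $X$.
\end{theorem}

This solves the Borel problem.

\begin{corollary}\label{corBorel}
Let $(X,\sigma)$ and $(Y,\sigma)$ be the systems associated to $V,W\in\mathcal R$. The following are equivalent.
\begin{enumerate}
\item[(i)] The systems are Borel isomorphic.
\item[(ii)] Each has a shift-commuting Borel injection into the other.
\item[(iii)] The systems are topologically isomorphic.
\item[(iv)] There is a replacement scheme for $V$ and $W$.
\end{enumerate}
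In particular, Borel isomorphism on $\mathcal R$ is $F_\sigma$ and is Borel bi-reducible with $E_0$.
\end{corollary}

\begin{corollary}\label{corAut}
Every Borel automorphism of a non-degenerate rank-1 system agrees with a power of $\sigma$ on a comeager set. The shift has no Borel $k$-th root for any $k\geq2$.
\end{corollary}

When the domain is minimal, no map in the opposite direction is needed.

\begin{theorem}\label{thmMinimal}
A Baire homomorphism $\phi$ from any minimal system $(X,T)$ to a non-degenerate rank-1 system agrees with a topological factor map on a comeager set. If $(X,T)$ is itself a non-degenerate rank-1 system, then $\phi$ satisfies the conclusion of Theorem \ref{thmBorel}.
\end{theorem}

The last theorem concerns the canonical measures. A rank-1 system has \emph{bounded cuts} if it can be generated using a bounded number of copies at each stage. Nothing is assumed about the spacers, the measure may be infinite, and the two constructions need not be commensurate.

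\begin{theorem}\label{thmMeasure}
Let $(X,\sigma)$ be a non-degenerate rank-1 system with bounded cuts. The following are equivalent.
\begin{enumerate}
\item[(i)] $(X,\sigma)$ is not rigid.
\item[(ii)] If $\phi$ is a measure-theoretic isomorphism from $X$ to a non-degenerate rank-1 system with bounded cuts, then for some $i\in\Z$, the map $\phi\circ\sigma^i$ agrees with a stable isomorphism almost everywhere.
\end{enumerate}
In particular, on non-rigid systems with bounded cuts, the measure-theoretic, Borel and topological isomorphism relations coincide.
\end{theorem}

\subsection{Limits of the results and sources of the arguments}

One would like Theorem \ref{thmGH} to hold for all measure-theoretic isomorphisms. It does not. It fails for every rigid system, and it can fail for non-rigid systems as soon as one of the two is allowed unbounded cuts. We give no measure-theoretic classification in these cases. Likewise, Theorem \ref{thmBorel} does not extend to systems built from two words at each stage, and its second assertion needs the map from $Y$ to $X$.

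Our proofs show that the given map agrees with a homeomorphism, and then quote Theorem \ref{thmGH}. The method of comparing the spacers that follow two matched words goes back to del Junco's work on Chacon's transformation \cite{dJ,dJ2}. The forcing relation of Section \ref{secBorel} is modeled on the forced occurrences of \cite{GH}, and the minimal case of Proposition \ref{propSelf} is essentially an argument from that paper. Passing to the closure of a graph is a standard device in the theory of almost one-to-one extensions. An earlier theorem in the spirit of Theorem \ref{thmMeasure}, for substitutions of constant length, is due to Host and Parreau \cite{HP}.

\subsection{Organization and terminology}

Section \ref{secBlocks} collects the facts about rank-1 systems that we use. Theorems \ref{thmBorel} and \ref{thmMinimal} are proved in Section \ref{secBorel}, and Theorem \ref{thmMeasure} in Section \ref{secMeasure}. These two sections are independent. Section \ref{secExamples} contains the counterexamples.

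The shift is given by $\sigma(x)(k)=x(k+1)$, and $\one$ is the bi-infinite word that is constantly 1. Intervals are intervals of integers. A \emph{zero} of a word is a position at which it has the letter 0.

\section{Blocks in rank-1 systems}\label{secBlocks}

\subsection{Generating sequences and blocks}

A \emph{generating sequence} is a sequence of words
\[
v_0=0,\qquad v_{n+1}=v_n1^{a_{n,1}}v_n\cdots1^{a_{n,r_n-1}}v_n,
\]
with \emph{cuts} $r_n\geq2$ and \emph{spacers} $a_{n,i}\geq0$. Its limit $V$ is a \emph{rank-1 word}. The associated system $X$ consists of the bi-infinite words all of whose finite subwords occur in $V$. The word $V$ is \emph{degenerate} if it is periodic. This happens exactly when the spacers at all sufficiently late stages equal one and the same number. We say that $X$ has bounded cuts if $(r_n)$ is bounded for some generating sequence of $V$.

From now on all rank-1 words are non-degenerate. We use the following facts from \cite[Section 2]{GH}.

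\begin{proposition}\label{propFacts}
Let $X$ and $(v_n)$ be as above.
\begin{enumerate}
\item[(a)] $X$ is a Cantor space. Every $x\in X$ other than $\one$ contains every finite subword of $V$, has a dense orbit, and is not periodic.
\item[(b)] $X$ is minimal iff the runs of 1s in $V$ have bounded length.
\item[(c)] For $x\in X$ and $n\in\N$, there is a unique family of disjoint occurrences of $v_n$ in $x$ that covers the zeros of $x$. These are the \emph{expected} occurrences.
\item[(d)] The set $E_n$ of those $x\in X$ that have an expected occurrence of $v_n$ beginning at $0$ is clopen.
\end{enumerate}
\end{proposition}

An \emph{$n$-block} of $x$ is an interval occupied by an expected occurrence of $v_n$. The set of positions at which the $n$-blocks begin is
\[
S_n(x)=\{k\in\Z:\sigma^kx\in E_n\}.
\]
Let $C_n$ be the set of starting positions of the $r_n$ displayed copies of $v_n$ in $v_{n+1}$, and let $z_n=r_0\cdots r_{n-1}$ be the number of zeros of $v_n$.

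Remarks:
\begin{enumerate}
\item Distinct elements of $S_n(x)$ differ by at least $|v_n|$.
\item By uniqueness, $S_n(x)=S_{n+1}(x)+C_n$. Thus $S_{n+1}(x)\subseteq S_n(x)$, and $E_n$ is the disjoint union of the sets $\sigma^jE_{n+1}$ for $j\in C_n$.
\item Every non-empty open subset of $X$ contains some $\sigma^pE_n$, since every finite subword of $V$ occurs in some $v_n$.
\end{enumerate}

For a second system $Y$, with word $W$ and generating sequence $(w_m)$, we write $F_m$ and $z'_m$ in place of $E_n$ and $z_n$. We let $A_m$ be the set of zeros of $w_m$.

\subsection{Components}

\begin{definition}
A \emph{component} of $x\in X$ is the union of all blocks of $x$ that contain a given zero. The point $x$ is \emph{regular} if $\Z$ is a component of $x$.
\end{definition}

\begin{lemma}\label{lemRegular}
All but countably many points of $X$ are regular.
\end{lemma}

\begin{proof}
Components are infinite intervals, and distinct components are disjoint. So a non-regular point $x$ has at most two components, each is a half-line, and $x$ equals 1 outside them. On a component $[k,\infty)$, the point $x$ reads $V$. On a component $(-\infty,k]$, it reads the left-infinite word that ends with every $v_n$. Hence $x$ is determined by its components.
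\end{proof}

\subsection{The canonical measure}

The \emph{canonical measure} $\mu$ on $X$ is the unique invariant Borel measure with $\mu(E_0)=1$ that gives no mass to $\one$. It is the measure of the usual cutting and stacking construction, and we use its standard properties. It is ergodic, is concentrated on the regular points, and satisfies $\mu(E_n)=1/z_n$. In particular it has full support.

The disjoint sets $\sigma^jE_n$, for $0\leq j<|v_n|$, are the \emph{levels} of the $n$-th \emph{tower}. For each set $H$ of finite measure there are unions $H_n$ of levels of the $n$-th tower with $\mu(H\triangle H_n)\to0$.

The system is \emph{rigid} if there are integers $d_n\neq0$ with $\mu(\sigma^{d_n}H\triangle H)\to0$ for every $H$ of finite measure. A \emph{measure-theoretic isomorphism} from $(X,\mu)$ to $(Y,\nu)$ is a shift-commuting, bimeasurable bijection between invariant conull sets that carries $\mu$ to a measure equivalent to $\nu$. By ergodicity, it carries $\mu$ to a constant multiple of $\nu$.

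\section{Borel isomorphisms between rank-1 systems}\label{secBorel}

\subsection{Overview}

A Baire homomorphism retains one trace of continuity: on a comeager set, the position of a long block of $x$ determines the position of a block of $\phi(x)$. We turn this into a relation between individual points.

\begin{definition}
Let $x\in X$ and $y\in Y$ be different from $\one$. We say that $x$ \emph{forces} $y$, and write $x\to y$, if for every $m\in\N$ there are $n\in\N$ and $p\in\Z$ with
\begin{equation}\label{eqForce}
S_n(x)+p\subseteq S_m(y).
\end{equation}
\end{definition}

Remarks:
\begin{enumerate}
\item Forcing is transitive, and is unaffected by shifting $x$ or $y$.
\item If \eqref{eqForce} holds, then it holds with any larger $n$.
\item For fixed $m$, $n$ and $p$, the pairs satisfying \eqref{eqForce} form a closed, $(\sigma\times\sigma)$-invariant subset of $X\times Y$, because $E_n$ and $F_m$ are clopen.
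\end{enumerate}

We show first that, within one system, a regular point forces only its own shifts. We then show that two points which force each other are matched by a topological isomorphism. Theorem \ref{thmBorel} follows from these two facts and compactness.

\subsection{Forcing within one system}

\begin{proposition}\label{propSelf}
Let $x,x'\in X$ with $x\to x'$, and let $I$ be a component of $x$. There is $k\in\Z$ such that, for every $N$ and every $N$-block $B\subseteq I$ of $x$, the interval $B+k$ is an $N$-block of $x'$. In particular, if $x$ is regular, then $x'$ is a shift of $x$.
\end{proposition}

\subsubsection{The setup}

If $X$ is minimal, choose $m$ so that $|v_m|$ exceeds the length of every run of 1s in $V$. Otherwise let $m=0$. After shifting $x'$, we may choose $n\geq m$ with $S_n(x)\subseteq S_m(x')$.

Each $s\in S_n(x)$ is a zero of $x'$, so it lies in an $n$-block of $x'$. Let $f(s)$ be the position at which that block begins. Then
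\begin{equation}\label{eqf}
s-|v_n|<f(s)\leq s.
\end{equation}
Distinct elements of $S_n(x)$ are at least $|v_n|$ apart, so $f:S_n(x)\to S_n(x')$ is strictly increasing.

\subsubsection{The minimal case}

Let $s<t$ be consecutive elements of $S_n(x)$, say $t=s+|v_n|+a$. Suppose that the $n$-block of $x'$ after the one at $f(s)$ begins at $f(s)+|v_n|+b$. Since $s\in S_m(x')$, also $s+|v_n|+b\in S_m(x')$. But $t\in S_m(x')$ as well, and $|a-b|<|v_m|$. Therefore $a=b$.

It follows that $f(s)$ and $f(t)$ are consecutive in $S_n(x')$, and that $f(t)-t=f(s)-s$. As $S_n(x)$ is unbounded in both directions, $S_n(x')$ is a translate of $S_n(x)$. So $x'$ is a shift of $x$, and the proposition holds.

\subsubsection{The non-minimal case}

Now a long spacer of $x$ might pass over several blocks of $x'$. We rule this out by counting.

{\bf Claim:} If $s<t$ are consecutive elements of $S_n(x)\cap I$, then $f(s)$ and $f(t)$ are consecutive elements of $S_n(x')$.

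Choose $N\geq n$ so that one $N$-block of $x$ contains $s$ and $t$. Let its $n$-blocks begin at $s_1<\dots<s_q$. Then $s_q=s_1+|v_N|-|v_n|$.

Suppose that the $n$-block of $x'$ at $f(s_1)$ is the $j$-th one in its $N$-block. If $x'$ has a next $N$-block, then the $j$-th $n$-block of that $N$-block begins no earlier than $f(s_1)+|v_N|$. By \eqref{eqf}, this is greater than $s_q$. So in any case the interval $[f(s_1),s_q]$ contains at most
\[
(q-j+1)+(j-1)=q
\]
elements of $S_n(x')$. It contains the $q$ distinct elements $f(s_1),\dots,f(s_q)$, and hence no others. This proves the claim.

Now fix any $N\geq n$, and again let $q$ be the number of $n$-blocks in an $N$-block. The component $I$ contains blocks of every stage, so it contains arbitrarily long runs of 1s. Choose consecutive elements $s<t$ of $S_n(x)\cap I$ with $t-s>2|v_N|$. Then $t$ begins an $N$-block of $x$. By \eqref{eqf} we have $f(t)-f(s)>|v_N|$, so by the claim $f(t)$ begins an $N$-block of $x'$.

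In both words, the $N$-blocks divide the $n$-blocks into consecutive groups of $q$. We have just matched the beginnings of two groups. By the claim, $f$ therefore maps every group in $I$ onto a group of $x'$. Since all $N$-blocks carry the same word, $f(u)-u$ is constant as $u$ ranges over a group in $I$.

Any two elements of $S_n(x)\cap I$ lie in a common $N$-block when $N$ is large. Hence $f(u)-u$ has a single value $k$ on $S_n(x)\cap I$. This $k$ works for all $N\geq n$, and therefore for all $N$. The proof of Proposition \ref{propSelf} is complete.

\subsection{The key proposition}

\begin{proposition}\label{propKey}
Let $x\in X$ and $y\in Y$ satisfy $x\to y$ and $y\to x$. Then there is a topological isomorphism $\psi:X\to Y$ with $\psi(x)=y$.
\end{proposition}

\begin{proof}
Let $Z$ be the closure of the orbit of $(x,y)$ under $\sigma\times\sigma$. Since $x$ and $y$ have dense orbits, $Z$ projects onto $X$ and onto $Y$. Each inclusion that witnesses $x\to y$ or $y\to x$ holds, with the same parameters, for every pair in $Z$. In particular, if one coordinate of a pair in $Z$ is $\one$, then so is the other.

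Suppose that $(x_1,y_1)$ and $(x_1,y_2)$ belong to $Z$. We show that $y_1=y_2$, and may assume $x_1\neq\one$. Then $y_1\to x_1\to y_2$. Let $I$ be a component of $y_1$, and let $k$ be given by Proposition \ref{propSelf} for $y_1$, $y_2$ and $I$. Choose $m$ with $|w_m|>|k|$. There are $n,p,m',p'$ such that
\[
S_n(x_1)+p\subseteq S_m(y_1)\cap S_m(y_2)
\quad\text{and}\quad
S_{m'}(y_1)+p'\subseteq S_n(x_1).
\]
The set $I$ is a half-line or all of $\Z$, and it contains infinitely many elements $u$ of $S_{m'}(y_1)$. For one of them, $s=u+p'+p$ also lies in $I$. Then $s\in S_m(y_1)\cap S_m(y_2)$. By the choice of $k$, also $s+k\in S_m(y_2)$. Since $|k|<|w_m|$, we get $k=0$.

This holds for each component of $y_1$, so every zero of $y_1$ is a zero of $y_2$. By symmetry, $y_1=y_2$.

Exchanging the roles of $X$ and $Y$, we see that $Z$ is the graph of a bijection $\psi:X\to Y$. As $Z$ is compact and invariant, $\psi$ is a topological isomorphism.
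\end{proof}

\subsection{Proof of Theorem \ref{thmBorel}}

\begin{lemma}\label{lemBaire}
Let $\phi$ be a Baire homomorphism from $(X,T)$ to $(Y,\sigma)$. There are a comeager invariant set $G\subseteq X$ and non-empty open sets $U_m\subseteq X$ such that $\phi\circ T=\sigma\circ\phi$ on $G$, and $\phi(G\cap U_m)\subseteq F_m$ for all $m$.
\end{lemma}

\begin{proof}
Let $G_0$ be a comeager invariant set on which $\phi\circ T=\sigma\circ\phi$. The non-meager set $\{x\in G_0:\phi(x)\neq\one\}$ is covered by the sets $T^j\phi^{-1}(F_m)$, for $j\in\Z$. So $\phi^{-1}(F_m)$ is non-meager. It has the Baire property, and is therefore comeager in some non-empty open set $U_m$. To obtain $G$, remove from $G_0$ all orbits that meet one of the meager sets $U_m\setminus\phi^{-1}(F_m)$.
\end{proof}

If $X$ is a rank-1 system, choose $n$ and $p$ with $\sigma^pE_n\subseteq U_m$. Then $S_n(x)+p\subseteq S_m(\phi(x))$ for all $x\in G$. Thus $x\to\phi(x)$ for every $x\in G$ other than $\one$, with parameters that do not depend on $x$.

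\begin{proof}[Proof of Theorem \ref{thmBorel}]
A Borel isomorphism and its inverse are Baire homomorphisms, so it suffices to prove the second assertion. Let $\phi:X\to Y$ and $\phi':Y\to X$ be Baire homomorphisms, and let $G\subseteq X$ and $G'\subseteq Y$ be given by Lemma \ref{lemBaire}. By Lemma \ref{lemRegular}, we may assume that all points of $G$ are regular.

Fix $x\in G$ and let $y=\phi(x)$, so that $x\to y$. The point $y$ need not lie in $G'$. However, $G'$ is dense and $X$ is compact, so there are $y_j\in G'$ converging to $y$ such that $\phi'(y_j)$ converges to some $x'\in X$. The inclusions that witness $y_j\to\phi'(y_j)$ are closed conditions whose parameters do not depend on $j$. Hence $y\to x'$.

Now $x\to x'$, so $x'$ is a shift of $x$ by Proposition \ref{propSelf}. Therefore $y\to x$. By Proposition \ref{propKey}, some topological isomorphism sends $x$ to $\phi(x)$.

Topological isomorphisms are block codes, so there are only countably many. One of them, say $\psi$, must agree with $\phi$ on a non-meager subset of $G$. The set $\{x\in G:\phi(x)=\psi(x)\}$ is invariant and has the Baire property. Since $X$ has a dense orbit, this set is comeager. Finally, $\psi\circ\sigma^i$ is stable for some $i$, by Theorem \ref{thmGH}.
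\end{proof}

\begin{proof}[Proof of Corollary \ref{corBorel}]
Clearly (iii) implies (i) and (i) implies (ii). An injection takes the value $\one$ at most once, so (ii) implies (iii) by Theorem \ref{thmBorel}. The remaining assertions now follow from Theorem \ref{thmGH}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corAut}]
The first assertion follows from Theorems \ref{thmBorel} and \ref{thmGH}. Suppose that $\tau$ is Borel and $\tau^k=\sigma$. Then $\tau$ is a bijection commuting with $\sigma$, so $\tau=\sigma^i$ on a comeager invariant set. On that set $\sigma=\sigma^{ik}$, which gives $ik=1$.
\end{proof}

Remarks:
\begin{enumerate}
\item In Theorem \ref{thmBorel} one cannot ask for agreement everywhere. Consider the map that is $\sigma$ on one infinite orbit and the identity elsewhere.
\item Suppose $x,y\neq\one$, and that the map $\sigma^kx\mapsto\sigma^ky$ is continuous on the orbit of $x$. The preimage of $F_m$ is then non-empty and relatively open, so it contains the trace on this orbit of some $\sigma^pE_n$. Hence $x\to y$. By Proposition \ref{propKey}, a shift-commuting homeomorphism between two single infinite orbits extends to a topological isomorphism. In particular, so does every finitary isomorphism, that is, every shift-commuting homeomorphism between invariant conull sets.
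\end{enumerate}

\subsection{Proof of Theorem \ref{thmMinimal}}

Take $G$ and $U_m$ from Lemma \ref{lemBaire}, and let $Z$ be the closure of the graph of $\phi$ restricted to $G$. Then $Z$ is invariant and projects onto $X$. Since $U_m$ is open and $F_m$ is closed,
\[
(x,y)\in Z\ \text{ and }\ T^kx\in U_m\quad\Longrightarrow\quad k\in S_m(y).
\]
By minimality, the visits of $x$ to $U_m$ have bounded gaps. So such a $y$ has bounded runs of 1s. By Proposition \ref{propFacts}, the same is true of $W$, and $Y$ is minimal. Fix $m$ so that $|w_m|$ exceeds the length of every such run.

Let $(x,y_1),(x,y_2)\in Z$. Choose $M\geq m$ so large that every interval of length $|w_M|$ meets $S_m(y_1)\cap S_m(y_2)$. Since $x$ visits $U_M$, the words $y_1$ and $y_2$ have a common $M$-block.

Suppose that a common $M$-block is followed by $1^{b_1}$ in $y_1$ and by $1^{b_2}$ in $y_2$ before the next $M$-block, with $b_1<b_2$. Let $B$ be the next $M$-block of $y_1$. Every element of $S_m(y_2)\cap B$ lies in the next $M$-block of $y_2$, so it exceeds an element of $S_m(y_1)$ by $b_2-b_1$. As $0<b_2-b_1<|w_m|$, it does not belong to $S_m(y_1)$. This contradicts the choice of $M$.

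The case $b_2<b_1$ is the same, so the next $M$-blocks also coincide. The argument works to the left as well, and therefore $y_1=y_2$. Thus $Z$ is the graph of a continuous equivariant map. This map is onto because $Y$ is minimal, and it agrees with $\phi$ on $G$.

If $X$ is a rank-1 system, then its infinite subshift factor $Y$ is topologically isomorphic to $X$, by the theorem of Gao and Ziegler \cite{GZ}. So there is a Baire homomorphism from $Y$ to $X$, and Theorem \ref{thmBorel} applies. \qed

\section{Measure-theoretic isomorphisms between rank-1 systems}\label{secMeasure}

\subsection{Overview}

A measure-theoretic isomorphism $\phi$ writes nearly the same word over most $N$-blocks. We show that, in a non-rigid system with bounded cuts, two words that nearly agree have exactly the same large blocks. We then show that the large blocks of $\phi(x)$ do not substantially straddle the ends of the $N$-blocks of $x$. This yields block codes that approximate $\phi$ and that eventually stop changing with $N$.

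\subsection{Non-rigidity}

\begin{lemma}\label{lemNonrigid}
If $(X,\sigma)$ is not rigid, then there are $0<c<1$ and $n_0\in\N$ such that
\[
\mu(E_n\cap\sigma^dE_n)\leq(1-c)\mu(E_n)\qquad\text{for all }n\geq n_0\text{ and }d\neq0.
\]
\end{lemma}

\begin{proof}
Let $\rho(n,d)=\mu(E_n\cap\sigma^dE_n)/\mu(E_n)$. Since $E_n$ is a disjoint union of translates of $E_{n+1}$, we have $\rho(n,d)\geq\rho(n+1,d)$. So if the lemma fails, there are $d_n\neq0$ with $\rho(n,d_n)\to1$, and then $\rho(k,d_n)\to1$ for each fixed $k$. Hence $\mu(\sigma^{d_n}H\triangle H)\to0$ for every level $H$ of every tower. By approximation, $X$ is rigid.
\end{proof}

Suppose that $Y$ is not rigid and that its cuts are at most $R$. Let $c$ and $m_0$ be given by the lemma for $Y$. Let $W'$ be the word whose zeros are the starting positions of the displayed copies of $w_{m_0}$ in $W$. Its cuts are those of $W$ from stage $m_0$ on, and its spacers are those of $W$ increased by $|w_{m_0}|-1$. The pair $(w_{m_0},0)$ is a replacement scheme for $W$ and $W'$. The resulting stable isomorphism preserves the canonical measure up to a constant, and takes $F_{m_0}$ to the set of words with a zero at the origin.

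So, after composing with a topological isomorphism, we may assume $m_0=0$. As $F_0$ is the disjoint union of the sets $\sigma^aF_m$ for $a\in A_m$, we then have
\begin{equation}\label{eqOverlap}
|A_m\cap(A_m+d)|\leq(1-c)z'_m\qquad\text{for all }m\in\N\text{ and }d\neq0.
\end{equation}

\subsection{Words that nearly agree}\label{secNear}

Throughout Section \ref{secNear}, the cuts of $Y$ are at most $R$, the inequality \eqref{eqOverlap} holds, and $y,y'\in Y$.

Fix $K\geq2$ with $2^{1-K}<c$. Then the spacers between the $m$-blocks of an $(m+K-1)$-block are not all equal. Indeed, there are at least $2^{K-1}$ of these $m$-blocks. If they were equally spaced, then taking $d$ to be their period would violate \eqref{eqOverlap} for $A_{m+K-1}$.

\begin{lemma}\label{lemSpacer}
Suppose that $y$ and $y'$ have a common $m$-block ending at $e$. Suppose that the next $m$-block of $y$ begins at $u$, and is not the next $m$-block of $y'$. Then for each $k\leq m$, the words $y$ and $y'$ differ in at least $cz'_k$ positions of the interval $(e,u+|w_k|)$. The same holds with left and right exchanged.
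\end{lemma}

\begin{proof}
Let the next $m$-block of $y'$ begin at $u'$, where $u'=\infty$ if there is none. Let $t=\min\{u,u'\}$. On $[t,t+|w_k|)$, one of the two words reads $w_k$. The other has no zeros there if $u'=\infty$, and otherwise has zeros there only in $t+|u-u'|+A_k$. Now apply \eqref{eqOverlap}. The mirror image of this argument works because $w_m$ also ends with $w_k$.
\end{proof}

\begin{lemma}\label{lemAlign}
Let $B$ be an $(m+K)$-block of $y$ on which $y$ and $y'$ differ in fewer than $cR^{-K}z'_{m+K}$ positions. Then the $m$-blocks of $y$ in $B$ are consecutive $m$-blocks of $y'$.
\end{lemma}

\begin{proof}
The number of differences on $B$ is less than $cz'_m$. We use induction on $m$. If $m=0$, there are no differences, and the conclusion is clear.

Let $m>0$. By averaging, some $(m+K-1)$-block $B^-\subseteq B$ of $y$ contains fewer than $cR^{-K}z'_{m+K-1}$ differences. By induction, the $(m-1)$-blocks of $y$ in $B^-$ are consecutive $(m-1)$-blocks of $y'$. Number them $1,2,\dots$, and let $b_i$ be the spacer between blocks $i$ and $i+1$. Let $r$ be the number of $(m-1)$-blocks in an $m$-block.

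The indices of the blocks that end an $m$-block of $y'$ form one residue class modulo $r$. On every other class, $b_i$ is constant. But the $b_i$ with $i\equiv0\pmod r$ are the spacers between the $m$-blocks of $y$ in $B^-$, and these are not all equal. So the exceptional class is that of $0$. Hence the $m$-blocks of $y$ in $B^-$ are $m$-blocks of $y'$.

Start from one of these, and apply Lemma \ref{lemSpacer} with $k=m$ repeatedly in both directions. Since $B$ contains fewer than $cz'_m$ differences, the conclusion follows.
\end{proof}

\begin{proposition}\label{propNear}
Let $1\leq l\leq m$, and let $J$ be an interval that contains an $(m+K)$-block of $y$. Suppose that $y$ and $y'$ differ in fewer than $cR^{-K-l}z'_m$ positions of $J$. Then every $m$-block of $y$ with at least $2^{-l}z'_m$ zeros in $J$ is an $m$-block of $y'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemAlign}, the two words have a common $m$-block inside $J$. Move to the right from it, one $m$-block of $y$ at a time. If the next block has at least $2^{-l}z'_m\geq z'_{m-l}$ zeros in $J$, then its first $(m-l)$-block lies in $J$. There are fewer than $cz'_{m-l}$ differences in $J$. So this next block is common, by Lemma \ref{lemSpacer} with $k=m-l$. Argue in the same way to the left.
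\end{proof}

\subsection{Proof of Theorem \ref{thmMeasure}}

\subsubsection{The setup}

Let $X$ and $Y$ have cuts at most $R$, let $X$ be non-rigid, and let $\phi:X\to Y$ be a measure-theoretic isomorphism. Then $Y$ is also non-rigid. We show that $\phi$ agrees almost everywhere with a continuous map. For this we may assume \eqref{eqOverlap}. All asymptotic notation below refers to $N\to\infty$.

Let $H=\phi^{-1}(F_0)$ and $\gamma=\mu(H)$, so that $0<\gamma<\infty$. Let $J_N=[0,|v_N|)$. Choose sets $D_N\subseteq J_N$ and positive numbers $\epsilon_N\to0$ such that
\[
H_N=\bigcup_{j\in D_N}\sigma^jE_N\qquad\text{satisfies}\qquad\mu(H\triangle H_N)\leq\epsilon_N^2.
\]
Then $|D_N|=(\gamma+o(1))z_N$.

Call $x\in E_N$ \emph{$N$-good} if the set of zeros of $\phi(x)$ in $J_N$ differs from $D_N$ in at most $\epsilon_Nz_N$ elements. The integral over $E_N$ of the size of this difference is at most $\mu(H\triangle H_N)$. So the points of $E_N$ that are not $N$-good have measure at most $\epsilon_N\mu(E_N)$.

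For large $N$, let $M=M(N)$ be the largest integer with $z'_{M+K}\leq\gamma z_N/3$. Then $M(N)$ is non-decreasing, and
\begin{equation}\label{eqCompare}
\frac{\gamma z_N}{3R^{K+1}}\leq z'_M\leq\frac{\gamma z_N}{3}.
\end{equation}
If $N$ is large and $x$ is $N$-good, then $\phi(x)$ has more than $2z'_{M+K}$ zeros in $J_N$. Hence $J_N$ contains a whole $(M+K)$-block of $\phi(x)$. Also, the images of two $N$-good points differ in only $o(z'_M)$ positions of $J_N$. Proposition \ref{propNear} therefore gives the following.

\begin{lemma}\label{lemCommon}
Let $\eta>0$. For all large $N$, if $x$ and $x'$ are $N$-good, then every $M$-block of $\phi(x)$ with at least $\eta z'_M$ zeros in $J_N$ is an $M$-block of $\phi(x')$.
\end{lemma}

\subsubsection{Blocks do not straddle}

\begin{proposition}\label{propStraddle}
Let $\eta>0$. For all large $N$ and all $N$-good $x$, no $M$-block of $\phi(x)$ has both at least $\eta z'_M$ zeros in $J_N$ and at least $\eta z'_M$ zeros outside $J_N$.
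\end{proposition}

\begin{proof}
Suppose that for infinitely many $N$ there is such a block $B$, beginning at $p$. Since $J_N$ contains a whole $M$-block, $B$ extends beyond only one end of $J_N$. We treat the right end; the left end is symmetric. By Lemma \ref{lemCommon}, $B$ is an $M$-block of $\phi(x)$ for every $x$ in the set $E^*$ of $N$-good points.

The sets $\sigma^{p+a}E^*$, for $a\in A_M$, are pairwise disjoint subsets of $H$, because $\phi$ maps them into the disjoint sets $\sigma^aF_M\subseteq F_0$. The part of $H$ outside the $N$-th tower has measure at most $\epsilon_N^2$. Consider the set of $x\in E^*$ for which more than $\eta z'_M/2$ zeros of $B$ lie outside all $N$-blocks of $x$. Its measure is at most $2\epsilon_N^2/(\eta z'_M)$, which is $o(\mu(E_N))$ by \eqref{eqCompare}.

For $x\in E_N$, let $g(x)$ be the least positive element of $S_N(x)$. The first return map $x\mapsto\sigma^{g(x)}x$ preserves $\mu$ on $E_N$. So there is a set $E^{**}\subseteq E^*$ of measure $(1-o(1))\mu(E_N)$ such that, for all $x\in E^{**}$:
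\begin{enumerate}
\item at most $\eta z'_M/2$ zeros of $B$ lie outside all $N$-blocks of $x$; and
\item $\sigma^{g(x)}x$ is $N$-good.
\end{enumerate}

Let $x\in E^{**}$. By (2), the interval $J_N+g(x)$ contains a whole $M$-block of $\phi(x)$, so $B$ does not extend past this interval. At least $\eta z'_M$ zeros of $B$ lie to the right of $J_N$. By (1), at least $\eta z'_M/2$ of them lie in $J_N+g(x)$.

Thus $B-g(x)$ is an $M$-block of the image of an $N$-good point, it contains the position $0$, and it has at least $\eta z'_M/2$ zeros in $J_N$. By Lemma \ref{lemCommon}, it is an $M$-block of the image of every $N$-good point. A word has at most one $M$-block containing $0$. So $g$ takes a single value $d>0$ on $E^{**}$, and
\[
\mu(E_N\cap\sigma^{-d}E_N)\geq(1-o(1))\mu(E_N).
\]
This contradicts Lemma \ref{lemNonrigid} for $X$.
\end{proof}

\subsubsection{The approximations stabilize}

For large $N$, take an $N$-good point $x$, and consider the $M$-blocks of $\phi(x)$ that have more than half of their zeros in $J_N$. Let $Q_N$ be the set of all zeros of these blocks. By Lemma \ref{lemCommon}, $Q_N$ does not depend on $x$.

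At most two $M$-blocks meet both $J_N$ and its complement. So for each $\eta>0$, Proposition \ref{propStraddle} gives $|Q_N\triangle D_N|\leq2\eta z'_M+\epsilon_Nz_N$ for all large $N$. Hence
\begin{equation}\label{eqQ}
|Q_N\triangle D_N|=o(z_N).
\end{equation}
Also $|D_{N+1}\triangle(D_N+C_N)|=z_{N+1}\,\mu(H_{N+1}\triangle H_N)=o(z_N)$. Since $|C_N|\leq R$, it follows that
\[
|Q_{N+1}\triangle(Q_N+C_N)|=o(z_N).
\]

When $\epsilon_{N+1}+R\epsilon_N<1$, there is an $(N+1)$-good point $x$ such that $\sigma^jx$ is $N$-good for every $j\in C_N$. Each of the sets $Q_{N+1}$ and $Q_N+C_N$ is then the set of zeros of a union of $M(N)$-blocks of the single word $\phi(x)$. If the two sets were different, they would differ in at least $z'_{M(N)}$ elements. By \eqref{eqCompare}, we conclude that
\[
Q_{N+1}=Q_N+C_N\qquad\text{for all large }N.
\]

The clopen set $H^*=\bigcup_{q\in Q_N}\sigma^qE_N$ is therefore the same for all large $N$. By \eqref{eqQ},
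\[
\mu(H\triangle H^*)\leq\epsilon_N^2+|Q_N\triangle D_N|/z_N\longrightarrow0.
\]
So $H=H^*$ up to a null set. Define $\psi:X\to\{0,1\}^\Z$ by letting $\psi(x)(k)=0$ iff $\sigma^kx\in H^*$. Then $\psi$ is continuous and $\phi=\psi$ almost everywhere.

\subsubsection{Conclusion}

The same argument gives a continuous $\psi'$ that agrees with $\phi^{-1}$ almost everywhere. Both canonical measures have full support. It follows that $\psi$ maps $X$ into $Y$, that $\psi'$ maps $Y$ into $X$, and that these maps are mutually inverse. So $\psi$ is a topological isomorphism. By Theorem \ref{thmGH}, this proves that (i) implies (ii).

Conversely, suppose that $X$ is rigid. In the Polish group of $\mu$-preserving transformations, the closure of the powers of $\sigma$ is a non-discrete closed subgroup, so it is uncountable. Its elements commute with $\sigma$. There are only countably many topological automorphisms of $X$, so (ii) fails for some isomorphism from $X$ to itself. This direction does not use bounded cuts. \qed

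\section{Three counterexamples}\label{secExamples}

Let $c_0=0$ and $c_{n+1}=c_nc_n1c_n$. These words generate Chacon's system. It is minimal and has bounded cuts. Its measure-theoretic centralizer consists of the powers of the shift \cite{dJ}, so it is not rigid.

\subsection{A homomorphism in only one direction}

Let $v_0=0$ and $v_{n+1}=v_n1^{|v_n|+1}v_n$. Then $|v_n|=|c_n|$, and the two copies of $v_n$ in $v_{n+1}$ occupy the positions of the first and last copies of $c_n$ in $c_{n+1}$.

Given a regular point $x\in X$, write $c_n$ on the $n$-block of $x$ containing $0$, for all large $n$. These words are compatible, and their union is a point $\phi(x)$ of Chacon's system. This defines a Baire homomorphism. The two systems are not isomorphic, since $X$ is not minimal. So Theorem \ref{thmBorel} needs the map in the opposite direction, and Theorem \ref{thmMinimal} needs minimality.

\subsection{Unbounded cuts}

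Now let $X$ be Chacon's system, with the generating sequence $v_n=c_{n(n+1)/2}$. The word $v_{n+1}$ contains $3^{n+1}$ copies of $v_n$, and its first two spacers are $0,1$. For $\Lambda\subseteq\N$, define $(w_n)$ using the same spacers, except that these two are exchanged at the stages $n\in\Lambda$. Let $Y_\Lambda$ be the resulting system. Then $|w_n|=|v_n|$, and all copies but the second occupy the same positions in $w_{n+1}$ as in $v_{n+1}$.

The measure of $X$ is finite and $\sum3^{-n}<\infty$. So for almost every $x\in X$ and all large $n$, the origin lies in an $n$-block that is not the second one of its $(n+1)$-block. Writing $w_n$ on these blocks defines a point $\phi(x)\in Y_\Lambda$. The map $\phi$ commutes with $\sigma$ and preserves the measure, and the same construction gives its inverse.

Thus every $Y_\Lambda$ is measure-theoretically isomorphic to $X$. Distinct sets $\Lambda$ give distinct rank-1 words, and only countably many words have a replacement scheme with a given one. So all but countably many $Y_\Lambda$ are not topologically isomorphic to $X$. By Corollary \ref{corBorel}, they are not even Borel isomorphic to $X$. In particular, Theorem \ref{thmMeasure} needs bounded cuts for both systems.

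\subsection{Two words at each stage}

Let $\alpha\in\{0,1\}^\N$ take both values infinitely often, with $\alpha(0)=0$. For a 2-adic integer $\xi\in\Z_2\setminus\Z$, let
\[
x_\xi(k)=\alpha(\operatorname{ord}_2(\xi+k)).
\]
The closure $X_\alpha$ of the set of these words is a minimal Toeplitz subshift. Let $u_1=0$ and $u_{n+1}=u_n\alpha(n)u_n$. Whenever $\alpha(n)=1$, every point of $X_\alpha$ consists of copies of the two words $u_n$ and $u_n0u_n$, separated by 1s.

A point of $X_\alpha$ is constant on exactly one residue class modulo 2. Passing to the other class and repeating, we recover both $\alpha$ and a 2-adic integer $\xi$. Each $\xi\notin\Z$ comes from the single point $x_\xi$. Each $\xi\in\Z$ comes from two points, which differ at position $-\xi$. So $X_\alpha$ consists of a Borel copy of the map $\xi\mapsto\xi+1$ on $\Z_2\setminus\Z$, together with two infinite orbits.

The subshifts $X_\alpha$ are therefore pairwise distinct and all Borel isomorphic. Since topological isomorphism classes of subshifts are countable, the $X_\alpha$ fall into continuum many such classes. Hence Corollary \ref{corBorel} fails once two words are allowed at each stage.

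\end{document}
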